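\documentclass[12pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hj}{\hat\jmath}
\numberwithin{equation}{section}

\begin{document}

\title{Asymptotically Exact Conditional Inference\\ under Weak Identification with Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bounds remain informative when identification is weak, but they invalidate conditional tests that plug in nuisance parameters. The robust quasi-likelihood ratio (QLR) test of \cite{Cox} controls size by maximizing critical values over first-stage confidence sets, and it is conservative. This paper replaces that maximization by two conditional quantiles. Suppose the null hypothesis determines the weakly identified parameters and the bounds are linear or have independent gradients. Then the new test is uniformly valid, and its null rejection probability tends to exactly $\alpha$ at every point of the identified set, including endpoints and corners. It has power against local violations of the bounds, is consistent against larger violations, and is equivalent to the usual QLR test under strong identification. The results hold for general moment conditions and need no classification of identification strength. A second version of the test is uniformly valid for arbitrary hypotheses and parameter spaces.
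\end{abstract}

\section{Introduction}

Structural models usually come with inequalities: variances are nonnegative, signs are known, or a process is stationary. When the moment conditions say little about a parameter, these bounds may be the main evidence about it. A weak-identification-robust test should therefore reject values that violate them.

The conditional tests of \cite{Moreira} and \cite{AM} have null rejection probability $\alpha$ at every strength of identification. Imposing bounds destroys this property, because at the edge of the identified set the nuisance parameters lie on the boundary of their parameter space. \cite{Cox} reports a null rejection probability of $28.5\%$ for the $5\%$ test of \cite{AM} in a factor model. His main result, Theorem 3, shows that a robust QLR (RQLR) test has asymptotic size at most $\alpha$ in a class of minimum distance models. That test selects an identification category, maximizes over first-stage confidence sets, and applies Bonferroni corrections. His simulations show that it is conservative, and they are also the evidence for its power against the bounds. This paper (1) gives a conditional critical value that allows for bounds, (2) strengthens the size bound to an equality and proves power results, and (3) removes the restriction on the form of the hypothesis.

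\textbf{Contribution (1) A Conditional Critical Value.}
The standardized moments at the null-imposed estimator split into an overidentifying part and a part caused by the active bounds. We condition on everything except the first part and the length of the second. One unknown scalar $a\ge0$ remains, however many bounds there are and whatever the identification strength. The QLR statistic need not be monotone in the length, so $a=0$ need not be least favorable. It is, however, a convex function of the two parts. We show that the least favorable value is therefore either $0$ or $\infty$, so two quantiles suffice.

\textbf{Contribution (2) Exact Size and Power.}
Theorem \ref{thm:main}, the main result, treats hypotheses that determine the weakly identified parameters (case W1 in \citealp{Cox}). The test is uniformly valid. Its null rejection probability tends to $\alpha$ at every fixed point of the null. The same holds along drifting sequences of any identification strength in which each bound is either binding or slack. Its limiting power exceeds $\alpha$ when the binding bounds are violated at the $n^{-1/2}$ rate, and equals one for violations of larger order. The moments need not have minimum distance form, and nonseparable moment inequalities are covered.

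\textbf{Contribution (3) General Hypotheses.}
Theorem \ref{thm:gen} gives a uniformly valid critical value for any null set. It allows weakly identified nuisance parameters (case W2), irregular bounds, and restrictions that mix strongly and weakly identified parameters, which \cite{Cox} leaves open. We do not claim exactness under weak identification for this second test. Nor do we claim that either test is more powerful than the RQLR test at every alternative.

\textbf{Related Literature.}
The construction joins two known devices. Conditioning on the part of the moment process that is independent of the moments at the null is due to \cite{AM}. Conditioning on the active face of a polyhedron, with a monotone likelihood ratio argument for the length of the residual, is due to \cite{AlMohamad} and \cite{CoxShi}. Without nuisance parameters our test is that of \cite{AM}, apart from a tie-breaking rule. With inequalities alone it is the conditional chi-squared test of \cite{CoxShi}. The new step is Lemma \ref{lem:two}, which lets the two devices be used together on a statistic that is not monotone in that length.

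\cite{Ketz} and \cite{Fry} give conditional likelihood ratio tests near a boundary under strong identification. \cite{Fry} names more powerful subvector tests under both constraints and weak identification as a topic for future work. The tests of \cite{AG} tolerate nuisance parameters on the boundary, but \cite{Cox} finds that they draw no power from the bounds. Section \ref{sec:gen} maximizes over an estimated set of nuisance values, as in \cite{BergerBoos} and \cite{Cox}; see also \cite{CZ}.

\textbf{Outline.}
Section 2 describes the models, Section 3 gives the limit theory, and Section 4 presents the tests and their properties. Section 5 concludes. All proofs are in the appendix.

\textbf{Notation.}
The norm $\|\cdot\|$ is Euclidean for vectors and the operator norm for matrices. Sets converge in the sense of Kuratowski. The $1-\alpha$ quantile of a distribution function $F$ is $\inf\{c:F(c)\ge1-\alpha\}$, where $\alpha\in(0,1)$ is fixed. For $j\ge1$ and $a\in\R$, let $\chi_{j,a}$ be the law on $(0,\infty)$ with density proportional to
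\[
r^{j-1}\exp(-r^2/2-ar).
\]
Thus $\chi_{j,0}$ is the chi distribution. Let $\chi_{0,a}$ be the point mass at zero. Let $\cF$ be the set of convex functions $f:\R^k\to\R$ with $0\le f(w)\le\|w\|^2$. These functions are equi-Lipschitz on bounded sets, so $\cF$ is compact under locally uniform convergence. All statistics are assumed measurable.

\section{A Class of Moment Models with Bounds}

Let $\Theta\subseteq\R^{d_\theta}$ be the set of parameter values that satisfy the bounds, and let $g_n(\theta)\in\R^k$ be sample moments multiplied by $\sqrt n$. Let $\hat\Sigma(\theta,\tilde\theta)$ estimate the covariance between $g_n(\theta)$ and $g_n(\tilde\theta)$. We take $\hat\Sigma$ to be a positive semidefinite kernel with $\hat\Sigma(\theta):=\hat\Sigma(\theta,\theta)$ nonsingular. The null hypothesis is $\theta\in\Theta_0$, where the nonempty set $\Theta_0\subseteq\Theta$ may depend on $n$. Define
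\[
\hat x(\theta)=\hat\Sigma(\theta)^{-1/2}g_n(\theta),\qquad Q_n(\theta)=\|\hat x(\theta)\|^2,\qquad QLR_n=\inf_{\Theta_0}Q_n-\inf_{\Theta}Q_n .
\]
A minimum distance model with link function $\delta(\cdot)$ and efficient weighting has $g_n(\theta)=\sqrt n(\hat\delta-\delta(\theta))$ and a constant kernel $\hat\Sigma=\hat V$.

Write $\theta=(\pi,\beta)$, where $\pi$ contains the parameters to be concentrated out and may be empty. Let $\Pi(\beta)=\{\pi:(\pi,\beta)\in\Theta_0\}$. When this set is nonempty, let $\hat\pi_\beta$ minimize $Q_n(\cdot,\beta)$ over it. We assume that the minimizer exists and that $\hat x$ is continuously differentiable in $\pi$ on an open set containing $\Theta_0$.

Fix a sequence of data distributions and points $\theta_n=(\pi_n,\beta_n)\in\Theta_0$ that converge to $\theta_*=(\pi_*,\beta_*)\in\Theta$. Under the null, $\theta_n$ is a true value. Under a local alternative it is a nearby null value.

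\begin{assumption}\label{as:clt}\mbox{}
\begin{enumerate}[label=(\alph*)]
\item $g_n=m_n+\nu_n$, where $m_n$ is nonrandom and $\nu_n$ converges weakly in $\ell^\infty(\Theta)^k$ to a tight centered Gaussian process $\nu$ with continuous paths and covariance kernel $\Sigma$. The eigenvalues of $\Sigma(\theta):=\Sigma(\theta,\theta)$ are bounded away from zero.
\item $\sup_{\theta,\tilde\theta\in\Theta}\|\hat\Sigma(\theta,\tilde\theta)-\Sigma(\theta,\tilde\theta)\|\to_p0$.
\item $\Sigma(\theta_*)^{-1/2}m_n(\theta_n)\to\mu\in\R^k$.
\end{enumerate}
\end{assumption}

\textbf{Remark: 2.1.} Under the null, $\mu=0$. Away from $\theta_n$ the function $m_n$ is unrestricted and need not converge. Every pattern of strong, semi-strong, weak, or partial identification is therefore allowed. \qed\medskip

The second assumption says that $\pi$ is well identified once $\beta$ is fixed, and that its feasible set is polyhedral in smooth local coordinates. It is vacuous if $\pi$ is empty.

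\begin{assumption}\label{as:reg}
There are a $k\times d_\pi$ matrix $G$ of rank $d_\pi$, nonrandom polyhedra $\cC_n\subseteq\R^{d_\pi}$ defined by a bounded number of inequalities, and nonrandom maps $\psi_n$ with $\psi_n(0)=\pi_n$, such that the following hold for every $K<\infty$.
\begin{enumerate}[label=(\alph*)]
\item For large $n$, $\psi_n$ is a $C^1$ diffeomorphism of $\{\|u\|<K\}$ onto an open set whose diameter tends to zero. On this ball, $\psi_n(u)\in\Pi(\beta_n)$ if and only if $u\in\cC_n$.
\item $\sup_{\|u\|<K}\|\partial_u\hat x(\psi_n(u),\beta_n)-G\|\to_p0$.
\item With probability tending to one, $\hat\pi_{\beta_n}=\psi_n(\hat u)$, where $\hat u=O_p(1)$.
\end{enumerate}
\end{assumption}

\begin{lemma}\label{lem:md}
In a minimum distance model, suppose $\sqrt n(\hat\delta-\delta_n)\to_dN(0,V)$ for nonrandom $\delta_n$ and positive definite $V$, $\hat V\to_pV$, and $\sqrt n(\delta_n-\delta(\theta_n))$ converges. Then Assumption \ref{as:clt} holds. Assumption \ref{as:reg} holds under two further conditions.
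\begin{enumerate}[label=(\roman*)]
\item $\delta(\cdot)$ is $C^1$ near $\theta_*$ and $\partial_\pi\delta(\theta_*)$ has rank $d_\pi$. For each $\epsilon>0$, $\|\delta(\pi,\beta_n)-\delta(\theta_n)\|$ is bounded away from zero over large $n$ and $\pi\in\Pi(\beta_n)$ with $\|\pi-\pi_*\|\ge\epsilon$.
\item In a fixed neighborhood of $\pi_*$, $\Pi(\beta_n)$ is defined by finitely many constraints $\ell_i(\pi,\beta_n)\le0$ or $\ell_i(\pi,\beta_n)=0$. Either all $\ell_i$ are affine in $\pi$, or all are $C^1$ and those that vanish at $\theta_*$ have linearly independent $\pi$-gradients there.
\end{enumerate}
Moreover, $\cC_n$ converges to a cone if $\theta_n$ does not depend on $n$. In the case of independent gradients, it also converges to a cone if each $\sqrt n\,\ell_i(\theta_n)$ tends to $0$ or $-\infty$.
\end{lemma}

\textbf{Remark: 2.2.} Condition (i) is automatic under Assumption 1 of \cite{Cox}, which requires $\delta(\pi,\beta)=(\pi,\tau(\pi,\beta))$. Affine bounds may be redundant or linearly dependent. \qed\medskip

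\noindent\textbf{Example 1: Factor Model.}
Three variables have covariance matrix $\beta\lambda\lambda'+\mathrm{diag}(\phi)$, with factor variance $\beta>0$, loadings $\lambda=(1,\lambda_2,\lambda_3)'$, and error variances $\phi\ge0$. Let $\delta$ collect the six variances and covariances, and let $\pi=(\lambda_2,\lambda_3,\phi)$. When $\lambda_3=0$, only the bounds restrict $\beta$. For fixed $\beta$ we recover $\pi$ from $\lambda_i=\delta_{1i}/\beta$ for $i=2,3$ and $\phi_i=\delta_{ii}-\beta\lambda_i^2$, so (i) holds. The bounds satisfy both versions of (ii). No reparameterization is needed, and $\lambda_2$ may vanish as well. \qed\medskip

\noindent\textbf{Example 2: GARCH Model.}
In the GARCH(1,1) example of \cite{Cox}, $\delta$ consists of autocorrelations of squared innovations, $\pi$ is the first of them, and $\beta$ is the GARCH coefficient. When $\beta$ is tested, $\Pi(\beta)$ is an interval, so (i) and (ii) hold. \qed\medskip

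\noindent\textbf{Example 3: Moment Equalities and Inequalities.}
Suppose $\E\, b_1(W,\beta)=0$ and $\E\, b_2(W,\beta)\ge0$. Let $\pi\ge0$ be the slack, and let $g_n(\theta)=\sqrt n(\bar b_1(\beta),\bar b_2(\beta)-\pi)$, where bars denote sample means. Then $\hat\Sigma$ is free of $\pi$ and $\hat x$ is affine in $\pi$. Assumption \ref{as:reg} follows from Assumption \ref{as:clt} with $\psi_n(u)=\pi_n+u/\sqrt n$. \qed

\section{Conditional Limit Theory}

\subsection{The Null-Imposed Residual}

Fix $\beta$ with $\Pi(\beta)\neq\emptyset$; we suppress it in the notation. Let $\hat\theta=(\hat\pi_\beta,\beta)$ and $\hat v=\hat x(\hat\theta)$. Let $\hat P$ be the orthogonal projection onto the column space of $\partial_\pi\hat x(\hat\theta)$, and write
\begin{equation}
\hat v=\hat S+\hat\rho\,\hat\omega,\qquad \hat S=(I-\hat P)\hat v,\qquad \hat\rho=\|\hat P\hat v\|,\qquad \hat\omega=\hat P\hat v/\hat\rho .
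\end{equation}
If no bound is active, the first-order condition gives $\hat\rho=0$. Whenever $\hat\rho=0$, set $\hat\omega=0$ and $\hj=0$. Otherwise let $\hj$ be the dimension of the normal cone to $\Pi(\beta)$ at $\hat\pi_\beta$. Under Lemma \ref{lem:md}(ii), this is the rank of the gradients of the active constraints.

Following \cite{AM}, we change the residual from $\hat v$ to $w$ and move the rest of the moment process by regression:
\begin{equation}\label{eq:xw}
\hat x(\theta;w)=\hat x(\theta)+\hat R(\theta)(w-\hat v),\qquad
\hat R(\theta)=\hat\Sigma(\theta)^{-1/2}\hat\Sigma(\theta,\hat\theta)\hat\Sigma(\hat\theta)^{-1/2}.
\end{equation}
In a minimum distance model this replaces $\hat\delta$ by $\delta(\hat\theta)+n^{-1/2}\hat V^{1/2}w$. Define
\begin{equation}\label{eq:f}
\hat f(w)=\|w\|^2-\inf_{\theta\in\Theta}\|\hat x(\theta;w)\|^2,\qquad
\hat f_0(w)=\|w\|^2-\inf_{\theta\in\Theta_0}\|\hat x(\theta;w)\|^2 .
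\end{equation}
Then $QLR_n=\hat f(\hat v)-\hat f_0(\hat v)$. If the null determines $\beta$, then $QLR_n=\hat f(\hat v)$.

Both $\hat f$ and $\hat f_0$ belong to $\cF$, whatever the shape of $\Theta$. Indeed, $\|\hat R(\theta)\|\le1$ because $\hat\Sigma$ is a positive semidefinite kernel. Hence $\|w\|^2-\|\hat x(\theta;w)\|^2$ is convex in $w$, and so is its supremum over $\theta$. The supremum is nonnegative because $\hat x(\hat\theta;w)=w$.

\subsection{Limit Theory}

We begin with the Gaussian calculation that underlies the tests of \cite{AlMohamad} and \cite{CoxShi}.

\begin{lemma}\label{lem:polar}
Let $P$ be the orthogonal projection onto a subspace $L\subseteq\R^k$, let $C\subseteq L$ be a nonempty polyhedron, and let $Z\sim N(\mu,I)$. Let $p$ be the point of $C$ nearest to $Z$, and let $j$ be the codimension in $L$ of the smallest face containing $p$. Write $Z-p=S+\rho\omega$ with $S=(I-P)Z$ and $\rho=\|PZ-p\|$, and set $\omega=0$ if $\rho=0$. Given $(p,j,\omega)$, the variables $S$ and $\rho$ are independent, and
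\begin{equation}\label{eq:law}
S\sim N((I-P)\mu,\,I-P),\qquad \rho\sim\chi_{j,a},\qquad a=\omega'(p-\mu).
\end{equation}
\end{lemma}

From now on $L$ is the column space of $G$ and $P$ is the projection onto it.

\begin{theorem}\label{thm:limit}
Suppose Assumptions \ref{as:clt} and \ref{as:reg} hold, and compute the objects above at $\beta_n$. Then $\hat P\to_pP$, and every subsequence has a further subsequence along which
\[
(\hat f,\hat f_0,\hj,\hat\omega,\hat S,\hat\rho)\to_d(f,f_0,j,\omega,S,\rho).
\]
The limit can be defined jointly with a random vector $p\in L$ so that the following hold.
\begin{enumerate}[label=(\alph*)]
\item Given $(f,f_0,p,j,\omega)$, $S$ and $\rho$ are independent with the laws in \eqref{eq:law}. Also $\omega'p\ge0$.
\item If $\cC_n$ converges to a cone $\cC$, then $p$ is the projection of $p+S+\rho\omega\sim N(\mu,I)$ onto $-G\cC$, and $\omega'p=0$.
\item If $m_n(\bar\theta_n)=0$ for some $\bar\theta_n\in\Theta$ with $\bar\theta_n\to\theta_*$, then $f(w)\ge\|w\|^2-\|w+p-\mu\|^2$ for all $w$.
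\end{enumerate}
\end{theorem}

\textbf{Remark: 3.1.} Identification strength affects the law of $(f,f_0)$, but not the conditional law in (a). This is why no identification categories are needed. Under the null, the only unobserved quantity in that conditional law is $a=\omega'p\ge0$. It measures the true slackness of the bounds that are active in the sample. \qed

\section{Identification-Robust Inference}

\subsection{The Conditional QLR Test}

In this subsection and the next, the null determines $\beta$, so $\Theta_0=\Pi(\beta_0)\times\{\beta_0\}$. Restrictions on $\pi$ are part of $\Pi(\beta_0)$. Fix any $\eta\in(0,\chi^2_{1,1-\alpha})$, for example $\eta=10^{-6}$ at conventional levels, and let
\begin{equation}\label{eq:T}
T(w)=\max\Big\{\hat f(w),\ \frac{\eta\|w\|^2}{1+\|w\|^2}\Big\}.
\end{equation}
The second term only breaks ties near zero: for a cutoff $c\ge\eta$, the events $T(\hat v)>c$ and $QLR_n>c$ coincide. The conditional QLR (CQLR) test has four steps.
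\begin{enumerate}[label=Step \arabic*:,leftmargin=4.2em]
\item Draw $S^*\sim N(0,I-\hat P)$ and $\rho^*\sim\chi_{\hj,0}$ independently. Write $\Pr^*$ for their law given the data.
\item Let $c_0$ and $c_1$ be the $1-\alpha$ quantiles of $T(S^*)$ and $T(S^*+\rho^*\hat\omega)$. Put $c=\max\{c_0,c_1\}$.
\item If $c=c_1$, put $\bar r=\infty$. Otherwise put $\bar r=\sup\{r:H(r)\le1-\alpha\}$, where
\[
H(r)={\Pr}^*\big(T(S^*+\rho^*\hat\omega)\le c,\ \rho^*<r\big).
\]
\item Reject if $T(\hat v)>c$ or $\hat\rho>\bar r$.
\end{enumerate}
Step 3 spends any size left over from Step 2 on a direct test of the bounds. We ignore simulation error. The decision is a fixed function $\varphi(\hat f,\hat P,\hj,\hat\omega,\hat S,\hat\rho)\in\{0,1\}$, and the next lemma gives its key property.

\begin{lemma}\label{lem:two}
Fix $f\in\cF$, an orthogonal projection $P$, and $j\ge0$. Let $\omega$ be a unit vector in the range of $P$ if $j\ge1$, and zero otherwise. Let $\mathcal R(a)=\E\,\varphi(f,P,j,\omega,S,\rho)$ for independent $S\sim N(0,I-P)$ and $\rho\sim\chi_{j,a}$.
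\begin{enumerate}[label=(\alph*)]
\item If $j=0$, then $\mathcal R\equiv\alpha$ when $P\ne I$, and $\mathcal R\equiv0$ when $P=I$.
\item If $j\ge1$, then either $\mathcal R\equiv\alpha$, or
\[
\mathcal R(a)<\alpha\ \text{ for }a>0,\qquad \mathcal R(0)=\alpha,\qquad \mathcal R(a)>\alpha\ \text{ for }a<0 .
\]
The second case holds if $f(s+r\omega)\to\infty$ as $r\to\infty$ for every $s\in\ker P$.
\end{enumerate}
\end{lemma}

\textbf{Remarks: 4.1.} No cutoff for $T$ below $c$ is valid for all $a\ge0$, since $c_1$ corresponds to $a=0$ and $c_0$ to $a\to\infty$.

\textbf{4.2.} Either quantile can be the larger one. Let $\alpha=0.05$ and $j=1$, and let $S$ be one-dimensional. If the alternative is unrestricted, then $f(w)=\|w\|^2$, so $c_0\approx3.84$ and $c_1\approx5.99$. If the alternative is a ray that leans back from the bound at $45$ degrees, then $f(s+r\omega)=(s-r)_+^2/2$ for $r\ge0$. Here $\Pr^*(f>t^2)=(1-\Phi(t))^2$ for $t\ge0$, where $\Phi$ is the standard normal distribution function. For small $\eta$ this gives $c_1\approx0.58$, while $c_0\approx1.35$. \qed

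\subsection{Size and Power}

Let $\Gamma$ be a class of null configurations, each consisting of a data distribution, a hypothesis, and a true value that satisfies it. Letting the hypothesis vary gives uniform coverage of confidence sets.

\begin{assumption}\label{as:unif}
Every subsequence of every sequence in $\Gamma$ has a further subsequence along which the true values converge in $\Theta$ and Assumptions \ref{as:clt} and \ref{as:reg} hold with $\mu=0$.
\end{assumption}

The last assumption describes the textbook case of strong identification away from the bounds. It is used only for the comparison with the usual QLR test.

\begin{assumption}\label{as:strong}\mbox{}
\begin{enumerate}[label=(\alph*)]
\item $\theta_*$ is interior to $\Theta$. Near $\theta_*$, $\Theta_0$ is defined by $d_r\ge1$ fixed $C^1$ equations in $\beta$ with linearly independent gradients.
\item Outside any neighborhood of $\theta_*$, $n^{-1/2}\|m_n\|$ is eventually bounded away from zero.
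\item Uniformly on any shrinking neighborhoods of $\theta_*$, $n^{-1/2}\Sigma(\theta_*)^{-1/2}\partial_\theta m_n\to J$ and $n^{-1/2}\partial_\pi\hat x\to_pJ_\pi$, where $J=[J_\pi,J_\beta]$ has rank $d_\theta$.
\item $\hat\Sigma$ is Lipschitz near $(\theta_*,\theta_*)$ with an $O_p(1)$ constant.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{thm:main}
Suppose the null determines $\beta$, and let $RP_n$ be the rejection probability of the CQLR test.
\begin{enumerate}[label=(\alph*)]
\item \textup{(Uniform validity.)} Under Assumption \ref{as:unif}, $\limsup_{n\to\infty}\sup_\Gamma RP_n\le\alpha$.
\item \textup{(Exactness.)} Suppose Assumptions \ref{as:clt} and \ref{as:reg} hold, $k>d_\pi$, and $\cC_n$ converges to a cone $\cC$. If $\mu=0$, then $RP_n\to\alpha$.
\item \textup{(Local violations.)} Under the first sentence of (b), suppose $\cC\ne\R^{d_\pi}$ and $\mu=Gu$ with $u$ interior to $\cC$. If $m_n(\bar\theta_n)=0$ for some $\bar\theta_n\in\Theta$ with $\bar\theta_n\to\theta_*$, then $\liminf_{n\to\infty}RP_n>\alpha$.
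\item \textup{(Consistency.)} Under Assumption \ref{as:clt}(a,b), if $\inf_\Theta\|m_n\|$ is bounded and $\inf_{\Theta_0}\|m_n\|\to\infty$, then $RP_n\to1$.
\item \textup{(Strong identification.)} Under Assumptions \ref{as:clt} and \ref{as:strong}, with probability tending to one the CQLR test agrees with the test that rejects when $QLR_n>\chi^2_{d_r,1-\alpha}$.
\end{enumerate}
\end{theorem}

\textbf{Remarks: 4.3.} Part (a) is the conclusion of Theorem 3 in \cite{Cox}. It does not use his conditions on Lipschitz cross-sections, identification categories, continuity of limit distributions, first-stage confidence sets, or category selection (his Assumptions 4, 5, 11, and 13--15). It does use efficient weighting and the polyhedral structure in Assumption \ref{as:reg}, which he does not impose. Theorem \ref{thm:gen} dispenses with the second requirement.

\textbf{4.4.} Consider a fixed distribution under the conditions of Lemma \ref{lem:md}, with $k>d_\pi$. By (b), the confidence set for $\beta$ covers each point of the identified set with limiting probability exactly $1-\alpha$. If $\Gamma$ contains one such configuration, (a) holds with equality.

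\textbf{4.5.} In (c), the limiting mean of the moments vanishes at the local parameter $-u$, which violates the binding bounds. In Example 1 with $\lambda_3=0$ and $\phi_2,\phi_3>0$, this occurs when $\beta_0$ exceeds the variance of the first variable by $h/\sqrt n$ with $h>0$. If the excess is of larger order, (d) applies.

\textbf{4.6.} Exactness cannot be extended to all nearly binding bounds without losing (c). In a Gaussian shift experiment, the power function of any test is real analytic along a line that crosses the bound. If it equals $\alpha$ on an interval inside the bound, it also equals $\alpha$ outside. \qed

\subsection{General Hypotheses}\label{sec:gen}

Now let $\Theta_0$ be arbitrary. For each $\beta$ with $\Pi(\beta)\ne\emptyset$, compute the objects of Section 3.1. Let $\hat c(\beta,a)$ be the $1-\alpha$ quantile of $(\hat f-\hat f_0)(S^*+\rho^*\hat\omega)$, for independent $S^*\sim N(0,I-\hat P)$ and $\rho^*\sim\chi_{\hj,a}$. For a constant $\eta>0$, define
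\[
\hat B=\{\beta:\Pi(\beta)\ne\emptyset,\ Q_n(\hat\pi_\beta,\beta)\le\log n\},\qquad
\widehat{CV}=\eta+\sup_{\beta\in\hat B}\ \sup_{a\ge0}\hat c(\beta,a),
\]
where an empty supremum is zero. We reject when $QLR_n>\widehat{CV}$. The supremum over $a$ is kept because $\hat f-\hat f_0$ need not be convex. It is trivial when $\hj=0$.

\begin{theorem}\label{thm:gen}\mbox{}
\begin{enumerate}[label=(\alph*)]
\item Under Assumption \ref{as:unif}, $\limsup_{n\to\infty}\sup_\Gamma\Pr(QLR_n>\widehat{CV})\le\alpha$.
\item Under the conditions of Theorem \ref{thm:main}(d), $\Pr(QLR_n>\widehat{CV})\to1$.
\item Under Assumptions \ref{as:clt} and \ref{as:strong}, $\widehat{CV}\to_p\chi^2_{d_r,1-\alpha}+\eta$.
\end{enumerate}
\end{theorem}

\textbf{Remarks: 4.7.} The researcher chooses the split $\theta=(\pi,\beta)$, and any parameter for which Assumption \ref{as:reg} is doubtful can be placed in $\beta$. With $\pi$ empty, part (a) restricts neither the link function, nor the bounds, nor the hypothesis.

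\textbf{4.8.} The constant $\eta$ may be arbitrarily small. As in \cite{AndrewsShi}, it takes the place of a continuity assumption on the limit distribution. \qed

\section{Conclusion}

The QLR statistic is convex in the null-imposed residual. This reduces the effect of the bounds on its conditional critical value to two quantiles. When the null determines the weakly identified parameters, the resulting test uses the bounds and is asymptotically exact throughout the identified set. With weakly identified nuisance parameters or irregular bounds, the same conditioning gives uniform validity and consistency, but the test may be conservative.

\appendix
\section{Proofs}

We use the following published results.
\begin{enumerate}[label=(F\arabic*)]
\item A marginal of a log-concave function is log-concave \citep{Prekopa}.
\item There is a constant $b_k$ such that, for every convex $A\subseteq\R^k$ and $\epsilon>0$, the set of points within $\epsilon$ of the boundary of $A$ has standard normal probability at most $b_k\epsilon$ \citep[Corollary 3.2]{BR}.
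\item If nonempty closed convex sets converge to a nonempty set, the projections onto them converge pointwise \citep[Proposition 4.9]{RW}.
\item A sequence that converges weakly to a separable limit has an almost surely convergent representation on another probability space \citep[Theorem 1.10.4]{VW}.
\end{enumerate}

\begin{proof}[Proof of Lemma \ref{lem:md}]
Assumption \ref{as:clt} holds with $m_n(\theta)=\sqrt n(\delta_n-\delta(\theta))$ and the constant process $\nu_n=\sqrt n(\hat\delta-\delta_n)$. Since $Q_n(\hat\theta)\le Q_n(\theta_n)=O_p(1)$, we have $\sqrt n(\delta(\hat\theta)-\delta(\theta_n))=O_p(1)$. The separation condition in (i) gives $\hat\pi_{\beta_n}\to_p\pi_*$. The rank condition then gives $\sqrt n(\hat\pi_{\beta_n}-\pi_n)=O_p(1)$.

In the affine case let $\Psi(\pi,\beta)=\pi$. In the other case, append linear functions of $\pi$ to the constraints that vanish at $\theta_*$, to obtain a $C^1$ map $\Psi$ into $\R^{d_\pi}$ with $\partial_\pi\Psi(\theta_*)$ invertible. The remaining constraints are slack near $\theta_*$. By the inverse function theorem, $\theta\mapsto(\Psi(\theta),\beta)$ is a local diffeomorphism. Define $\psi_n(u)$ by
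\[
\Psi(\psi_n(u),\beta_n)=\Psi(\theta_n)+u/\sqrt n .
\]
In both cases the constraints become affine in $u$, which defines $\cC_n$. Assumption \ref{as:reg} follows with $G=-V^{-1/2}\partial_\pi\delta(\theta_*)\,\partial_\pi\Psi(\theta_*)^{-1}$.

If $\theta_n$ is fixed, $\cC_n$ is $\sqrt n$ times a fixed polyhedron containing zero, so it converges to the tangent cone at zero. With independent gradients, $\cC_n$ is defined by the coordinate constraints $u_i\le-\sqrt n\,\ell_i(\theta_n)$ or $u_i=0$. This gives the last claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:polar}]
The vector $S$ is independent of $PZ$, and $PZ$ determines $(p,j,\omega,\rho)$. The space $L$ is partitioned into the convex cells $\mathrm{ri}(F)+N_F$. Here $F$ ranges over the nonempty faces of $C$, $\mathrm{ri}(F)$ is the relative interior, and $N_F\subseteq L$ is the normal cone along it. If $F$ has codimension $j$, then $N_F$ has dimension $j$ and is orthogonal to the directions of $F$. If $j=0$, then $\rho=0$. If $j\ge1$, Lebesgue measure on the cell is $r^{j-1}\,dp\,d\omega\,dr$ in the coordinates $p+r\omega$, and $r$ ranges over all of $(0,\infty)$. The density of $PZ$ at that point is proportional to
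\[
\exp\big(-\|p-P\mu\|^2/2-r\,\omega'(p-\mu)-r^2/2\big).
\]
Conditioning on $(p,\omega)$ gives \eqref{eq:law}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
By (F4) we may assume $\sup_\Theta\|\nu_n-\nu\|\to_p0$. Put
\[
Z=\mu+\Sigma(\theta_*)^{-1/2}\nu(\theta_*)\sim N(\mu,I),
\]
so that $\hat x(\theta_n)\to_pZ$. Let $C_n=-G\cC_n$, which contains zero. Let $(p_n,j_n,\omega_n,S,\rho_n)$ be the objects of Lemma \ref{lem:polar} for $Z$ and $C_n$. Then $\|p_n\|\le\|Z\|$, $\rho_n\le\|Z\|$, and $\omega_n'p_n\ge0$.

\emph{Step 1: the residual.} If $\pi$ is empty this step is trivial. Otherwise let $\hat G=\partial_u\hat x(\psi_n(\hat u),\beta_n)$. Assumption \ref{as:reg} gives $\hat G\to_pG$, hence $\hat P\to_pP$, and also $\hat v=Z+G\hat u+o_p(1)$. The first-order condition on the convex set $\cC_n$ is
\[
\hat v'\hat G(u-\hat u)\ge0\quad\text{for all }u\in\cC_n .
\]
Define
\[
\tilde v=\hat v+G(G'G)^{-1}(\hat G-G)'\hat v,\qquad \tilde Z=\tilde v-G\hat u .
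\]
Then $G'\tilde v=\hat G'\hat v$, so the first-order condition says that $-G\hat u$ is exactly the projection of $\tilde Z$ onto $C_n$. Also $\tilde v=\hat v+o_p(1)$ and $\tilde Z=Z+o_p(1)$. Projections onto convex sets are nonexpansive, so $\hat v=Z-p_n+o_p(1)$. Therefore
\[
\hat S=S+o_p(1),\qquad \hat P\hat v=\rho_n\omega_n+o_p(1).
\]

The cells $\mathrm{ri}(F)+N_F+L^\perp$ of $C_n$ are nonrandom, convex, and bounded in number. By (F2), $Z$ and $\tilde Z$ lie in the same cell with probability tending to one. On that event the normal cone to $\cC_n$ at $\hat u$ has dimension $j_n$. So does the normal cone to $\Pi(\beta_n)$ at $\hat\pi_{\beta_n}$, because $\psi_n$ is a diffeomorphism. If $j_n=0$, then $\hat G'\hat v=0$, so $\hat\rho=0$, $\hat\omega=0$, and $\hj=0$. On $\{j_n\ge1\}$, Lemma \ref{lem:polar} and the tightness of $\omega_n'(p_n-\mu)$ give $1/\rho_n=O_p(1)$. Hence
\[
\Pr(\hj=j_n)\to1,\qquad \hat\rho=\rho_n+o_p(1),\qquad \hat\omega=\omega_n+o_p(1).
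\]

\emph{Step 2: the functions.} Put $R(\theta)=\Sigma(\theta)^{-1/2}\Sigma(\theta,\theta_*)\Sigma(\theta_*)^{-1/2}$ and
\[
h_n(\theta)=\Sigma(\theta)^{-1/2}\big(m_n(\theta)+\nu(\theta)\big)-R(\theta)Z .
\]
Then $\|R(\theta)\|\le1$. The Gaussian process $h_n$ is uncorrelated with $Z$, and hence independent of it. A tight Gaussian process with continuous paths has bounded variance and is continuous in mean square. Since $\hat\theta\to_p\theta_*$, the Cauchy--Schwarz inequality and Assumption \ref{as:clt}(b) give $\sup_\theta\|\hat\Sigma(\theta,\hat\theta)-\Sigma(\theta,\theta_*)\|\to_p0$. With Step 1, this yields
\[
\hat x(\theta;w)=\hat\Sigma(\theta)^{-1/2}\Sigma(\theta)^{1/2}\big\{h_n(\theta)+R(\theta)(p_n+w)+o_p(1)\big\},
\]
uniformly over $\theta\in\Theta$ and bounded $w$. The leading matrix tends to $I$ uniformly in $\theta$.

Let $\hat\iota(w)=\inf_\Theta\|\hat x(\theta;w)\|$ and $\iota_n(w)=\inf_\Theta\|h_n(\theta)+R(\theta)(p_n+w)\|$. For each $\epsilon\in(0,1)$, with probability tending to one,
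\[
(1-\epsilon)(\iota_n-\epsilon)\le\hat\iota\le(1+\epsilon)(\iota_n+\epsilon)
\]
on any given bounded set. Since $\hat\iota(w)\le\|w\|$, it follows that $\hat f-f_n\to_p0$ locally uniformly, where $f_n(w)=(\|w\|^2-\iota_n(w)^2)_+\in\cF$. The same argument with $\Theta_0$ gives $f_{0,n}\in\cF$ with $\hat f_0-f_{0,n}\to_p0$.

\emph{Step 3: the limit.} The functions $f_n$ and $f_{0,n}$ depend only on $(h_n,p_n)$. By Lemma \ref{lem:polar} and independence, the law of $(S,\rho_n)$ given $\zeta_n=(f_n,f_{0,n},p_n,j_n,\omega_n)$ is \eqref{eq:law}. Call this kernel $\mathcal K$; it is weakly continuous. The sequence $(\zeta_n,S,\rho_n)$ is tight because $\cF$ is compact. Take a subsequence with weak limit $(\zeta,S,\rho)$. For bounded continuous $t_1$ and $t_2$, the identity
\[
\E[t_1(\zeta_n)t_2(S,\rho_n)]=\E[t_1(\zeta_n)(\mathcal Kt_2)(\zeta_n)]
\]
passes to the limit, and so does $\omega_n'p_n\ge0$. By Steps 1 and 2 the feasible statistics have the same limit. This proves the convergence and (a).

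For (b), use $Z=p_n+S+\rho_n\omega_n$ and (F3) to identify $p$ as the projection. Projection onto a convex cone is orthogonal to the residual, so $\rho\,\omega'p=0$. By (a), $\rho>0$ almost surely when $\omega\ne0$, and hence $\omega'p=0$.

For (c), note that $R(\bar\theta_n)\to I$ and $h_n(\bar\theta_n)\to-\mu$. Evaluating at $\bar\theta_n$ gives $f_n(w)\ge\|w\|^2-\|w+p_n-\mu\|^2+o_p(1)$. The inequality passes to the limit for rational $w$, and extends to all $w$ by continuity.
\end{proof}

In the next two proofs, $T$ is given by \eqref{eq:T} with $f$ in place of $\hat f$. We first record that
\begin{equation}\label{eq:atom}
T(S+\rho\omega)\ \text{has no atoms under \eqref{eq:law}, unless $j=0$ and $P=I$.}
\end{equation}
Indeed, $f$ is convex and nonnegative with $f(0)=0$. Along a ray from the origin it is therefore nondecreasing, and strictly increasing where positive. The tie-breaking term is strictly increasing, so $T$ is strictly increasing along every ray. Its level sets thus have Lebesgue measure zero in every nonzero subspace. The vector $S+\rho\omega$ has a density on the subspace $\ker P+\R\omega$, which proves \eqref{eq:atom}.

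\begin{proof}[Proof of Lemma \ref{lem:two}]
If $j=0$, then $c=c_0=c_1$ and $\bar r=\infty$. Part (a) follows from \eqref{eq:atom} when $P\neq I$, and from $T(0)=0=c$ when $P=I$.

Let $j\ge1$. The probability of acceptance given $\rho=r$ is
\[
\gamma(r)=\Pr\big(T(S+r\omega)\le c\big)\,1\{r\le\bar r\},\qquad r\ge0 .
\]
It has three properties. First, $\gamma(0)\ge1-\alpha$, because $c\ge c_0$. Second,
\begin{equation}\label{eq:cal}
\int\gamma\,d\chi_{j,0}=1-\alpha .
\end{equation}
If $c=c_1$, this follows from \eqref{eq:atom}. If $c>c_1$, then $H$ is continuous and nondecreasing with $H(0)=0$ and $H(\infty)\ge1-\alpha$, so $H(\bar r)=1-\alpha$. Third, $\gamma$ is log-concave. This follows from (F1), because $\{T\le c\}$ is the intersection of the convex set $\{f\le c\}$ with a ball or with $\R^k$.

By the first and third properties, $\{\gamma\ge1-\alpha\}$ is an interval with endpoints $0$ and some $r_0\in[0,\infty]$. If $r_0=\infty$, then \eqref{eq:cal} forces $\gamma=1-\alpha$ almost everywhere, and $\mathcal R\equiv\alpha$. If $r_0<\infty$, we use the single-crossing argument of \cite{KarlinRubin}. By \eqref{eq:cal}, $\alpha-\mathcal R(a)$ is a positive multiple of
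\[
\int\big(\gamma(r)-1+\alpha\big)e^{-ar}\,d\chi_{j,0}(r)
=\int\big(\gamma(r)-1+\alpha\big)\big(e^{-ar}-e^{-ar_0}\big)\,d\chi_{j,0}(r).
\]
For $a>0$ the last integrand is nonnegative, and it is positive on $(r_0,\infty)$. For $a<0$ the signs are reversed. This proves the dichotomy. Finally, if $f(s+r\omega)\to\infty$ for every $s\in\ker P$, then $\gamma(r)\to0$, so $r_0<\infty$.
\end{proof}

Consider $\varphi$ on the closed set of points $(f,P,j,\omega,s,r)$ such that $(f,P,j,\omega)$ is as in Lemma \ref{lem:two}, $Ps=0$, $r\ge0$, and $r=0$ when $j=0$.

\begin{lemma}\label{lem:cont}
Fix $(f,P,j,\omega)$, and let $S$ and $\rho$ be independent with the laws in \eqref{eq:law}, for any $\mu$ and $a$. Almost surely, $\varphi$ is continuous at $(f,P,j,\omega,S,\rho)$.
\end{lemma}

\begin{proof}
Both $j$ and the rank of $P$ are locally constant. If $j=0$ and $P=I$, then $\varphi$ vanishes on a neighborhood, so we exclude that case.

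Write $S^*=(I-P)\xi$ with $\xi\sim N(0,I)$. For each draw, $T(S^*)$ and $T(S^*+\rho^*\omega)$ are continuous in $(f,P,\omega)$. Each is also a continuous function of a vector with connected support. Its support is therefore an interval, so its $1-\alpha$ quantile is unique. It follows that $c_0$, $c_1$, and $c$ are continuous in $(f,P,\omega)$.

By \eqref{eq:atom}, $T(S+\rho\omega)\ne c$ almost surely. If it exceeds $c$, or if $j=0$, then $\varphi$ is locally constant. It remains to consider points with $j\ge1$, $r>0$, and $T(s+r\omega)<c$. Near such a point $\varphi=1\{H(r)>1-\alpha\}$; this includes the case $c=c_1$, in which $H\le1-\alpha$. By \eqref{eq:atom} and dominated convergence, $H$ is jointly continuous in $(r,f,P,\omega)$. So $\varphi$ is continuous unless $H(r)=1-\alpha$. Since $\{T<c\}$ is open, $H$ is strictly increasing near any such $r$. Because $H$ is monotone, at most one such $r$ solves $H(r)=1-\alpha$, and $\rho$ takes that value with probability zero.
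\end{proof}

\begin{lemma}\label{lem:strong}
Suppose Assumptions \ref{as:clt} and \ref{as:strong} hold. Let $P_\pi$ and $P_1$ be the projections onto the column spaces of $J_\pi$ and $J$. Let $P_0$ be the projection onto the image under $J$ of the tangent space of $\Theta_0$ at $\theta_*$. With probability tending to one, $\beta_n\in\hat B$ and $\hj=0$ for all $\beta\in\hat B$. Uniformly over $\beta\in\hat B$ and bounded $w$,
\[
\hat P\to_pP_\pi,\qquad \hat f(w)\to_p\|P_1w\|^2,\qquad \hat f_0(w)\to_p\|P_0w\|^2 .
\]
Moreover, $QLR_n\to_d\|(P_1-P_0)Z\|^2$ with $Z\sim N(\mu,I)$.
\end{lemma}

\begin{proof}
Since $Q_n(\theta_n)=O_p(1)$, we have $\Pr(\beta_n\in\hat B)\to1$. Assumption \ref{as:strong}(b,c) gives $b>0$ such that, uniformly on $\Theta$,
\begin{equation}\label{eq:minor}
\|m_n(\theta)\|\ge b\sqrt n\min\{\|\theta-\theta_n\|,1\}-O(1).
\end{equation}
Let $\beta\in\hat B$ and $\|w\|\le K$. Only values of $\theta$ with $\|\hat x(\theta;w)\|\le\|w\|$ matter in \eqref{eq:f}. By \eqref{eq:xw}, they satisfy $\|\hat x(\theta)\|\le2K+\sqrt{\log n}$. By \eqref{eq:minor}, all of them, including $\hat\theta$, lie within $O_p(\sqrt{\log n/n})$ of $\theta_n$. In particular $\hat\pi_\beta$ is interior to $\Pi(\beta)$, so $\hj=0$, and $\hat P\to_pP_\pi$.

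Uniformly on such a neighborhood,
\begin{align*}
\hat x(\theta;w)&=\hat\Sigma(\theta)^{-1/2}\Big\{g_n(\theta)-g_n(\hat\theta)+\big[I-\hat\Sigma(\theta,\hat\theta)\hat\Sigma(\hat\theta)^{-1}\big]g_n(\hat\theta)\Big\}+\hat R(\theta)w\\
&=(J+o_p(1))\sqrt n(\theta-\hat\theta)+w+o_p(1).
\end{align*}
Here $\nu_n(\theta)-\nu_n(\hat\theta)=o_p(1)$ by Assumption \ref{as:clt}(a), and the term with square brackets is $O_p(\log n/\sqrt n)$ by Assumption \ref{as:strong}(d). Since $J$ has full column rank, the infima may be restricted to $\sqrt n(\theta-\hat\theta)=O_p(1)$. The sets $\sqrt n(\Theta-\hat\theta)$ and $\sqrt n(\Theta_0-\hat\theta)$ converge to $\R^{d_\theta}$ and to the tangent space, uniformly over $\beta\in\hat B$. The two infima therefore converge to $\|(I-P_1)w\|^2$ and $\|(I-P_0)w\|^2$.

At $\beta_n$, \eqref{eq:minor} gives $\sqrt n(\hat\pi_{\beta_n}-\pi_n)=O_p(1)$, so $\hat v=\hat x(\theta_n)+J_\pi\sqrt n(\hat\pi_{\beta_n}-\pi_n)+o_p(1)$. The last claim follows from $QLR_n=(\hat f-\hat f_0)(\hat v)$ and $(P_1-P_0)J_\pi=0$.
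\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take any subsequence along which the convergence in Theorem \ref{thm:limit} holds. By Theorem \ref{thm:limit}(a), Lemma \ref{lem:cont}, and the continuous mapping theorem, $RP_n\to\E\,\varphi(f,P,j,\omega,S,\rho)$. If $\mu\in L$, then $S$ is centered, and conditioning gives
\begin{equation}\label{eq:rp}
RP_n\to\E\,\mathcal R(a),\qquad a=\omega'(p-\mu),
\end{equation}
where $\mathcal R$ is the function in Lemma \ref{lem:two} for the random $(f,P,j,\omega)$.

(a) Choose a sequence in $\Gamma$ and a subsequence that attain the $\limsup$. Pass to further subsequences using Assumption \ref{as:unif} and Theorem \ref{thm:limit}. Since $\mu=0$, we have $a=\omega'p\ge0$. Hence $\mathcal R(a)\le\alpha$ in \eqref{eq:rp}.

(b) By Theorem \ref{thm:limit}(b), $a=0$. Since $k>d_\pi$, we have $P\ne I$, so $\mathcal R(0)=\alpha$ for every $j$. Every subsequence thus has a further subsequence along which $RP_n\to\alpha$.

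(c) Let $C=-G\cC$. On $\{j=0\}$ we have $\mathcal R\equiv\alpha$. By Theorem \ref{thm:limit}(b), the event $\{j\ge1\}$ has the probability that a normal vector on $L$ falls outside $C$. This is positive because $C\ne L$. On this event $\omega'p=0$, and $\omega$ is a unit vector in $L$ with $\omega'y\le0$ for all $y\in C$. The point $-\mu=-Gu$ is interior to $C$ relative to $L$, so $a=-\omega'\mu<0$. For $s\in\ker P$, Theorem \ref{thm:limit}(c) gives
\[
f(s+r\omega)\ge-2ra-\|p-\mu\|^2\to\infty\quad\text{as }r\to\infty .
\]
Lemma \ref{lem:two}(b) now gives $\mathcal R(a)>\alpha$ on $\{j\ge1\}$. Apply \eqref{eq:rp} within a subsequence that attains the $\liminf$.

(d) We have $\sup_\Theta\|\nu_n\|=O_p(1)$, and the eigenvalues of $\hat\Sigma(\theta)$ are uniformly bounded away from zero and infinity with probability tending to one. Hence $T(\hat v)\ge QLR_n\to_p\infty$. On the other hand $T(w)\le\max\{\eta,\|w\|^2\}$, and $\|S^*+\rho^*\hat\omega\|^2$ is chi-squared with at most $k+d_\pi$ degrees of freedom. So $c$ is bounded by a constant.

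(e) The null determines $\beta$, so $P_0=P_\pi$ in Lemma \ref{lem:strong}. With probability tending to one $\hj=0$, and hence $\bar r=\infty$. The conditional law of $\hat f(S^*)$ converges in probability to $\chi^2_{d_r}$. Since $\eta<\chi^2_{d_r,1-\alpha}$, we get $c\to_p\chi^2_{d_r,1-\alpha}$. When $c\ge\eta$ and $\hj=0$, the test rejects exactly when $QLR_n>c$. The limit law of $QLR_n$ is continuous, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
(a) Choose a subsequence as in the proof of Theorem \ref{thm:main}(a). Since $Q_n(\theta_n)=O_p(1)$, we have $\beta_n\in\hat B$ with probability tending to one. Write
\[
\sup_{a\ge0}\hat c(\beta_n,a)=\bar c(\hat f,\hat f_0,\hat P,\hj,\hat\omega).
\]
A quantile is lower semicontinuous under weak convergence, and a supremum of lower semicontinuous functions is lower semicontinuous. So $\bar c$ is lower semicontinuous, and the set
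\[
E=\{(f-f_0)(s+r\omega)\ge\eta+\bar c(f,f_0,P,j,\omega)\}
\]
is closed. When $\beta_n\in\hat B$, rejection implies that the statistics computed at $\beta_n$ lie in $E$. By Theorem \ref{thm:limit} and the portmanteau theorem, the limiting rejection probability is at most
\[
\Pr\big((f-f_0)(S+\rho\omega)>\bar c(f,f_0,P,j,\omega)\big).
\]
Given $(f,f_0,p,j,\omega)$, the pair $(S,\rho)$ has the simulated law for the value $a=\omega'p\ge0$. Thus $\bar c$ is at least the conditional $1-\alpha$ quantile, and the probability is at most $\alpha$.

(b) We have $(\hat f-\hat f_0)(w)\le\|w\|^2$, and $\chi_{j,a}$ is stochastically no larger than $\chi_{j,0}$ for $a\ge0$. Hence $\widehat{CV}\le\eta+\chi^2_{k+d_\pi,1-\alpha}$, while $QLR_n\to_p\infty$ as before.

(c) Apply Lemma \ref{lem:strong}. The matrix $P_1-P_0$ is a projection of rank $d_r$, and $(P_1-P_0)(I-P_\pi)=P_1-P_0$. The simulated laws therefore converge in probability to $\chi^2_{d_r}$, uniformly over $\beta\in\hat B$, and so do their quantiles.
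\end{proof}

\end{document}
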